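\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\coef}{\underline{\pi}_{n,\mathcal{F}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}

\begin{document}

\title{\bf A short proof of the obstruction theorem for equivariant fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $B$ a $G$-CW-complex. G\"u\c{c}l\"ukan
\.Ilhan showed that the problem of extending a $G$-fibration with
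prescribed fibers from one skeleton of $B$ to the next is governed by a
class in Bredon cohomology. We give a short proof of this theorem which
uses neither a classification theorem for fibrations nor Tulley's
theorem. The obstruction is read off from a connecting homomorphism, and
all the fibrations we need come from one patching construction and
from pullbacks.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

By a theorem of Swan \cite{Swan}, the finite groups which act freely on
a finite complex with the homotopy type of a sphere are those with
periodic cohomology. For products of spheres, a standard way to produce
actions is to add one sphere at a time, by building an equivariant
spherical fibration over a $G$-CW-complex that is already at hand. This
idea appears in the work of Connolly and Prassidis \cite{CP}, Adem and
Smith \cite{AS}, \"Unl\"u \cite{Unlu} and Klaus \cite{Klaus}.

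Such a fibration is built by induction over the skeleta $B_n$ of the
base. G\"u\c{c}l\"ukan \.Ilhan \cite{GI} identified the obstruction to
the inductive step as a Bredon cohomology class. Its coefficient system
$\coef$ has the value $\pi_n(B\Aut^I_H(F_H))$ at $G/H$, where $F_H$ is
the prescribed fiber over $B^H$ and $\Aut^I_H(F_H)$ is the identity
component of its monoid of $H$-homotopy self-equivalences. The purpose
of this paper is to give a simpler proof of her theorem, which we now
state. We write $\Iso(B)$ for the set of isotropy subgroups of $B$.

\begin{thm}[{\cite[Theorem 1.1]{GI}}]\label{thm:main}
Suppose that $G$ is a finite group, that $\cH$ is a family of subgroups
closed under conjugation and passage to subgroups, and that
$\cF=\{F_H\}_{H\in\cH}$ is a compatible family of finite
$H$-CW-complexes. Suppose that $B$ is a $G$-CW-complex with
$\Iso(B)\subseteq\cH$, and that $B^H$ is simply connected whenever
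$H\in\Iso(B)$. Then, for $n\geq2$, each $G$-fibration $p:E\to B_n$ of
fiber type $\cF$ determines a cocycle
$\alpha_p\in C^{n+1}_{\cH}(B;\coef)$ with the following properties.
\begin{enumerate}
\item $\alpha_p=0$ if and only if $p$ extends to a $G$-fibration over
$B_{n+1}$.
\item $[\alpha_p]=0$ in $H^{n+1}_{G,\cH}(B;\coef)$ if and only if
$p|B_{n-1}$ extends to a $G$-fibration over $B_{n+1}$.
\item The total space of any extension as in {\rm(1)} or {\rm(2)} is
$G$-homotopy equivalent to a $G$-CW-complex, and to a finite one if $B$
is finite.
\end{enumerate}
\end{thm}

Part (3) is slightly stronger than the corresponding statement in
\cite{GI}, since it applies to every extension and assumes nothing about
$E$. The structure maps of $\coef$ depend on a choice of equivalences
between the spaces $F_H$, which is implicit in \cite{GI}. We make it
explicit in Section \ref{sect:constructing}, and Remark \ref{rem:choice}
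shows that it has to be matched to $p$.

The proof in \cite{GI} defines $\alpha_p$ through an equivariant form of
Stasheff's classification theorem \cite{Stasheff}. It glues fibrations by
an equivariant form of Tulley's theorem \cite{Tulley}, which is obtained
by showing that fiberwise mapping cylinders are fibrations, deforming them
fiberwise onto their ends, and joining several tubes. A further gluing
construction is then needed to realize difference cochains.

Our proof replaces each of these three steps. First, the equivalences from
$F_H$ to the fibers of $p$ form a fibration over $B_n^H$, and we define
$\alpha_p$ by its connecting homomorphism. The cocycle vanishes on a cell
exactly when the attaching map lifts, and such a lift is the gluing
datum needed to extend $p$. Second, to glue two fibrations which are
equivalent over the intersection of two open sets, we insert over the
intersection a path space that fibers over both. The lifting property
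then follows from a single two-line formula (Lemma \ref{lem:open}).
Third, to change $\alpha_p$ by a coboundary, we attach spheres to $B_n$
and pull back along a pinch map. Apart from two elementary properties of
fibrations, we quote only equivariant cellular approximation, the
equivariant Whitehead theorem and the Hurewicz theorem.

The patching construction has several ancestors. Wirth \cite{Wirth} (see
also \cite{WS}) used mapping path spaces to build cylinders for
fibrations with the weak covering homotopy property, and gluing theorems
for Hurewicz fibrations were proved by Tulley \cite{Tulley} and Arnold
\cite{Arnold}. Our path space is the one in Brown's factorization lemma
\cite{Brown}, and we attach its two ends with the teardrop topology of
\cite{HTWW}. Lemma \ref{lem:open} is a form of Dold's section extension
property \cite{Dold}, and a similar rescaling of time occurs in
\cite[Proposition 3.5]{GI}. Extending a trivial fibration by one-point
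fibers is modeled on a step in Voevodsky's proof of univalence \cite{KL}.
The pinch map and the passage to $B\times I$ are classical devices of
obstruction theory, and the latter is also used in \cite{GI}.

Section \ref{sect:fibrations} collects standard material on
$G$-fibrations, Section \ref{sect:patching} contains the patching
construction, and Theorem \ref{thm:main} is proved in Section
\ref{sect:constructing}.

\section{Equivariant fibrations}\label{sect:fibrations}

Throughout, $G$ is a finite group and $I=[0,1]$. A \emph{$G$-fibration}
is a $G$-map $q:Z\to X$ along which every $G$-homotopy $T\times I\to X$
can be lifted equivariantly, starting from any given equivariant lift at
time $0$. We write $Z_x$ for a fiber and $Z|A$ for the part of $Z$ over
$A\subseteq X$. Extensions are meant strictly: $q$ \emph{extends}
$E\to A$ if $Z|A=E$ as $G$-spaces over $A$.

Composites and pullbacks of $G$-fibrations are $G$-fibrations. For
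$H\leq G$, a $G$-fibration is an $H$-fibration, and $Z^H\to X^H$ is a
fibration. We also use two textbook facts. Their proofs
\cite[Chapter 7]{May} consist of lifting homotopies, and so apply word
for word to $G$-maps (see also \cite{Waner}).
\begin{itemize}
\item[(F1)] The pullbacks of a $G$-fibration along $G$-homotopic maps are
$G$-fiber homotopy equivalent. In particular, transport along a path in
$X^H$ is an $H$-homotopy equivalence between the fibers over its ends.
\item[(F2)] If a $G$-fibration $\pi:P\to Y$ is a $G$-homotopy
equivalence, then it has an equivariant section $s$, and there is a
$G$-homotopy $h$ with $h_0=\id$, $h_1=s\pi$ and $\pi h_t=\pi$.
\end{itemize}

Given an invariant continuous function $u:X\to I$, we put
\[
U_0=\{u<1\},\qquad U_1=\{u>0\},\qquad W=U_0\cap U_1 .
\]
The main example is a $G$-space $X$ obtained from $A$ by attaching cells
$G\times_{G_\sigma}\bD^k$, $k\geq 1$, with characteristic maps
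$\chi_\sigma:\bD^k\to X^{G_\sigma}$ and attaching maps
$f_\sigma=\chi_\sigma|\bS^{k-1}$. Here we always take $u=0$ on $A$ and
$u(\chi_\sigma(v))=1-|v|$. Then $U_0$ deforms radially onto $A$, giving a
retraction $r:U_0\to A$, the set $U_1$ is the union of the open cells, and
$W=\coprod_\sigma G\times_{G_\sigma}(\bS^{k-1}\times(0,1))$.

The next two lemmas are classical, at least for the trivial group (see
\cite[Theorem 4.8]{Dold} and \cite{Stasheff}). We include proofs for
completeness.

\begin{lem}\label{lem:local}
A $G$-map $q:Z\to X$ which is a $G$-fibration over $U_0$ and over $U_1$
is a $G$-fibration.
\end{lem}

\begin{proof}
Let $K:T\times I\to X$ be a $G$-homotopy with a lift at time $0$, and
put $w=uK$. The function
\[
\eta(x)=\min_{s,t\in I}\max\{|s-t|,\ \tfrac14-|w(x,s)-w(x,t)|\}
\]
is continuous, invariant and positive, and $w(x,\cdot)$ varies by at most
$\frac14$ on intervals of length at most $\eta(x)$. Let $\kappa_j(y)$ be
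$\max\{0,\frac23-y\}$ for even $j$ and $\max\{0,y-\frac13\}$ for odd $j$.
Define functions $t_j:T\to I$ by $t_0=0$ and
$t_{j+1}=\min\{1,\ t_j+\eta\,\kappa_j(w(x,t_j))\}$.

For $x$ in the closure $T_j$ of $\{t_j<t_{j+1}\}$, the path $K(x,\cdot)$
stays in $U_{j\bmod 2}$ during $[t_j,t_{j+1}]$. Hence a lift on
$\{t\leq t_j\}$ extends to $\{t\leq t_{j+1}\}$, by lifting the homotopy
$(x,s)\mapsto K(x,\min\{t_j+s,t_{j+1}\})$ on $T_j\times I$. Two
consecutive steps either reach $1$ or advance by at least
$(\frac13-\frac14)\eta$. So, locally on $T$, the process ends after
finitely many steps.
\end{proof}

\begin{lem}\label{lem:cw}
Let $q:Z\to X$ be a $G$-fibration over a finite-dimensional
$G$-CW-complex, and suppose that each $Z_x$ is $G_x$-homotopy equivalent
to a finite $G_x$-CW-complex. Then $Z$ is $G$-homotopy equivalent to a
$G$-CW-complex, and to a finite one if $X$ is finite.
\end{lem}

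\begin{proof}
We use induction on $k=\dim X$, the case $k=0$ being clear. Let
$A=X_{k-1}$, and let $x_\sigma$ be the center of the cell $\sigma$. By
(F1) there are $G$-homotopy equivalences
$Z|U_0\simeq r^*(Z|A)\simeq Z|A$ and
\[
Z|U_1\simeq\coprod_\sigma G\times_{G_\sigma}Z_{x_\sigma},\qquad
Z|W\simeq\coprod_\sigma G\times_{G_\sigma}(\bS^{k-1}\times Z_{x_\sigma}).
\]
So these three spaces satisfy the conclusion. By equivariant cellular
approximation, so does the double mapping cylinder $N$ of
$Z|U_0\leftarrow Z|W\to Z|U_1$. Choose a continuous $\kappa:I\to I$ equal
to $0$ near $0$ and to $1$ near $1$. The projection $N\to Z$ has the
equivariant section $z\mapsto(z,\kappa uq(z))$, and $N$ deforms onto this
section linearly in the cylinder coordinate. Thus $N\simeq_GZ$.
\end{proof}

We turn to fibers. Write $H^a=a^{-1}Ha$. If $H^a\leq K$, a $K$-space
becomes an $H$-space on which $h$ acts as $a^{-1}ha$. As in \cite{GI},
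the family $\cF$ is \emph{compatible} if, in this sense,
$F_H\simeq_HF_K$ whenever $H,K\in\cH$ and $H^a\leq K$. A $G$-fibration
$Z\to X$ has \emph{fiber type} $\cF$ if $Z_x\simeq_{G_x}F_{G_x}$ for all
$x$; by compatibility, $Z_x\simeq_HF_H$ then holds for all $x\in X^H$.
From now on the $F_H$ are finite $H$-CW-complexes.

\begin{defin}
Let $Z\to X$ be a $G$-fibration and $H\in\cH$. An \emph{$H$-frame} is a
pair $(x,\varphi)$, where $x\in X^H$ and $\varphi:F_H\to Z_x$ is an
$H$-homotopy equivalence. The $H$-frames form a subspace $\Fr_H(Z)$ of
$X^H\times\mathrm{Map}(F_H,Z)$.
\end{defin}

The projection $\Fr_H(Z)\to X^H$ is a fibration. Indeed, if $\varphi$ is
allowed to be any $H$-map $F_H\to Z_x$, this is the lifting property of
$Z\to X$ for the $H$-spaces $T\times F_H$. Along a path
$(x_t,\varphi_t)$ in this larger space, $\varphi_1$ is $H$-homotopic to
$\varphi_0$ followed by transport. So by (F1) the frames form a union of
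its path components.

\section{Patching $G$-fibrations}\label{sect:patching}

This section shows how to extend a $G$-fibration over a cell, given a
family of frames along its boundary. We begin with a lifting property for
homotopies that are only partially defined.

\begin{lem}\label{lem:open}
Let $\pi:P\to Y$ be a $G$-fibration and a $G$-homotopy equivalence. Let
$w:T\times I\to I$ be an invariant continuous function, let $O=\{w>0\}$,
and let $K:O\to Y$ be a $G$-map. Then every equivariant lift of $K$ on
$O\cap(T\times\{0\})$ extends to an equivariant lift on $O$.
\end{lem}

\begin{proof}
Take $s$ and $h$ as in (F2). The function
$\varepsilon(x)=\frac12\min_{t\in I}(t+w(x,t))$ is continuous and
invariant, and it is positive exactly on $T_0=\{x\mid(x,0)\in O\}$. If
$x\in T_0$ and $t\leq\varepsilon(x)$, then
$w(x,t)\geq2\varepsilon(x)-t>0$. So
$(x,t)\mapsto K(x,\min\{t,\varepsilon(x)\})$ is a $G$-homotopy
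$T_0\times I\to Y$. Lift it to $L:T_0\times I\to P$, starting from the
given lift. For $(x,t)\in O$ put
\[
\widetilde K(x,t)=
\begin{cases}
h_{t/\varepsilon(x)}L(x,t), & t\leq\varepsilon(x),\\
sK(x,t), & t\geq\varepsilon(x).
\end{cases}
\]
In the first case $\varepsilon(x)>0$, for otherwise $t=0$ and
$x\notin T_0$, contrary to $(x,t)\in O$. The two formulas are continuous
on closed subsets of $O$ and agree where both apply. So $\widetilde K$ is
the required lift.
\end{proof}

\begin{thm}\label{thm:patch}
Let $u:X\to I$ be an invariant continuous function and let
$p_i:E_i\to U_i$, $i=0,1$, be $G$-fibrations. Let $\psi:E_1|W\to E_0|W$
be a map over $W$ which is a $G$-homotopy equivalence. Then there is a
$G$-fibration $q:Z\to X$ which coincides with $p_i$ over $u^{-1}(i)$ for
$i=0,1$.

Moreover, let $H\leq G$, let $T$ be an $H$-space over $X$, and let
$g_i:T|U_i\to E_i$ be $H$-maps over $U_i$ with $g_0=\psi g_1$ over $W$.
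Then there is an $H$-map $g:T\to Z$ over $X$ which coincides with $g_i$
over $u^{-1}(i)$.
\end{thm}

\begin{proof}
Let $Q=(E_0|W)\times_W(E_1|W)$. Factor the map $(\psi,\id)$ through its
mapping path space:
\[
E_1|W\xrightarrow{\ j\ }P\longrightarrow Q,\qquad
P=\{(e,\gamma)\in(E_1|W)\times Q^I\mid\gamma(0)=(\psi(e),e)\}.
\]
Here $j$ inserts constant paths and is a $G$-homotopy equivalence, while
$(e,\gamma)\mapsto\gamma(1)$ is a $G$-fibration. The composites
$\pi_i:P\to Q\to E_i|W$ are therefore $G$-fibrations. They are also
$G$-homotopy equivalences, since $\pi_0j=\psi$ and $\pi_1j=\id$.

As a $G$-set over $X$, define
\[
Z=E_0|u^{-1}(0)\ \sqcup\ P\ \sqcup\ E_1|u^{-1}(1),
\]
where $P$ maps to $W$ by $p_0\pi_0=p_1\pi_1$. Let $\rho_i:Z|U_i\to E_i$
be $\pi_i$ on $P$ and the inclusion elsewhere. Give $Z$ the topology
generated by the open subsets of $P$ and the sets $\rho_i^{-1}(V)$, with
$V$ open in $E_i$. Then the sets $Z|U_i$ are open, the projection $q$ is
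continuous because it equals $p_i\rho_i$ on $Z|U_i$, and
$Z|u^{-1}(i)=E_i|u^{-1}(i)$ as spaces. We also have the following
criterion.
\begin{itemize}
\item[$(*)$] A function into $Z|U_i$ is continuous if and only if its
composite with $\rho_i$ is continuous and its restriction to the preimage
of $P$ is a continuous map into $P$.
\end{itemize}

We claim that $\rho_i$ is a $G$-fibration. Let $K:S\times I\to E_i$ be a
$G$-homotopy with a lift at time $0$. Put $w=|up_iK-i|$, so that
$O=\{w>0\}$ is the preimage of $E_i|W$. Outside $O$ there is only one way
to lift $K$, since $\rho_i$ is bijective over $u^{-1}(i)$. On $O$, lift
$K$ by applying Lemma \ref{lem:open} to $\pi_i$. The resulting lift is
continuous by $(*)$, which proves the claim. Hence $q$ is a $G$-fibration
over each $U_i$, and Lemma \ref{lem:local} shows that it is a
$G$-fibration.

For the last assertion, let $g$ be $g_i$ over $u^{-1}(i)$ and $jg_1$ over
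$W$. Then $\rho_ig=g_i$ on $T|U_i$, so $g$ is continuous by $(*)$.
\end{proof}

\begin{cor}\label{cor:cells}
Let $X$ be obtained from $A$ by attaching cells
$G\times_{G_\sigma}\bD^k$, where $k\geq1$ and $G_\sigma\in\cH$. Let
$p:E\to A$ be a $G$-fibration, and suppose that each attaching map
$f_\sigma$ has a lift $\varphi_\sigma:\bS^{k-1}\to\Fr_{G_\sigma}(E)$.
Then $p$ extends to a $G$-fibration $Z\to X$ in such a way that each
$\varphi_\sigma$ extends to a lift $\bD^k\to\Fr_{G_\sigma}(Z)$ of
$\chi_\sigma$.
\end{cor}

\begin{proof}
Regard $\varphi_\sigma$ as a $G_\sigma$-map
$\bS^{k-1}\times F_{G_\sigma}\to f_\sigma^*E$ over $\bS^{k-1}$. On the
fixed points of any subgroup of $G_\sigma$, it is a map of fibrations
which is an equivalence on each fiber, hence a weak equivalence. Its
target has the homotopy type of a $G_\sigma$-CW-complex by Lemma
\ref{lem:cw}. By the equivariant Whitehead theorem
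\cite[Chapter II]{Bredon}, it is a $G_\sigma$-homotopy equivalence.

Now apply Theorem \ref{thm:patch} to
\[
E_0=r^*E,\qquad
E_1=\coprod_\sigma G\times_{G_\sigma}(\operatorname{int}\bD^k\times F_{G_\sigma}),
\]
with $\psi=\coprod_\sigma G\times_{G_\sigma}(\varphi_\sigma\times\id_{(0,1)})$.
Since $u^{-1}(0)=A$, we obtain an extension $Z$ of $E$. To extend
$\varphi_\sigma$, use the second part of the theorem with
$T=\bD^k\times F_{G_\sigma}$, with $g_1$ the inclusion, and with
$g_0(v,y)=(\chi_\sigma(v),\varphi_\sigma(v/|v|)(y))$. This gives a family
of $G_\sigma$-maps $F_{G_\sigma}\to Z_{\chi_\sigma(v)}$ extending
$\varphi_\sigma$. They are all frames because $\bD^k$ is path connected.
\end{proof}

\section{Constructing $G$-fibrations}\label{sect:constructing}

We now assume the hypotheses of Theorem \ref{thm:main}. Choose
characteristic maps for the cells of $B$ so that
$\chi_{a\sigma}=a\chi_\sigma$ for $a\in G$.

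A coefficient system $M$ is a contravariant functor from the orbits $G/H$,
$H\in\cH$, to abelian groups. The morphisms between orbits are the maps
$\hat a:G/H\to G/K$, $H\mapsto aK$, with $H^a\leq K$. A cochain
$d\in C^k_{\cH}(B;M)$ is a family of homomorphisms
$d_H:C_k(B^H)\to M(G/H)$ with $d_H(a\tau)=M(\hat a)d_K(\tau)$, and
$(\delta d)_H=d_H\partial$ (see \cite{Bredon}). Such a cochain is freely
determined by the elements $d_{G_\tau}(\tau)$, one for each orbit of
$k$-cells. Consequently the cochain complex does not change if we use only
the orbits $G/H$ with $H\in\Iso(B)$. We do so, and from now on $H$ and $K$
denote members of $\Iso(B)$.

Put $A_H=\Aut_H^I(F_H)$. This is a path connected monoid, so
\[
\coef(G/H)=\pi_n(BA_H)=\pi_{n-1}(A_H)
\]
is abelian and base points in $A_H$ can be ignored.

Consider a $G$-fibration $q:Z\to X$ such that, for all $H$, the space
$X^H$ is simply connected and the fibers over it are $H$-homotopy
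equivalent to $F_H$. An \emph{orientation} of $q$ is a choice of a path
component $\Fr_H^+\subseteq\Fr_H(Z)$ for every $H$. As $X^H$ is simply
connected, the fibration $\Fr_H^+\to X^H$ has path connected fibers. So
for any $(x,\varphi)\in\Fr_H^+$, the map $g\mapsto\varphi g$ is a homotopy
equivalence from $A_H$ to the fiber over $x$.

Fix an orientation of $p$. For $H^a\leq K$ there is an $H$-homotopy
equivalence $\mu_a:F_H\to F_K$, unique up to $H$-homotopy, such that
\begin{equation}\label{eq:R}
(x,\varphi)\longmapsto(ax,\ a\varphi\mu_a)
\quad\text{maps $\Fr_K^+$ into $\Fr_H^+$.}
\end{equation}
Indeed, it is enough to arrange this for one $(x,\varphi)\in\Fr_K^+$, and
then $\mu_a\simeq(a\varphi)^{-1}\varphi'$ for any
$(ax,\varphi')\in\Fr_H^+$. Let $\coef(\hat a)$ be induced by the map
$A_K\to A_H$, $g\mapsto\mu_a^{-1}g\mu_a$. By uniqueness,
$\mu_1\simeq\id$ when $H=K$, $\mu_{ab}\simeq\mu_b\mu_a$, and
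$\mu_{ak}\simeq k^{-1}\mu_a$ for $k\in K$. Since $K$-maps commute with
$k$, it follows that $\coef$ is a well defined functor. It is the
coefficient system of \cite{GI}, with $F_H$ and $F_K$ identified by
$\mu_a$.

Every fibration $q$ considered below has a base with simply connected
fixed sets $X^H$, and coincides with $p$ over a copy of $B_{n-1}$. Each
$B_{n-1}^H$ is nonempty and connected. So $q$ has fiber type $\cF$ by (F1),
it inherits an orientation from $p$, and \eqref{eq:R} holds for $q$ with
the same maps $\mu_a$.

For such a $q$, let
\[
\theta_q:\pi_n(X^H)\longrightarrow\pi_{n-1}(A_H)=\coef(G/H)
\]
be the connecting homomorphism of $\Fr_H^+\to X^H$. It does not depend on
the base point $(x,\varphi)$, because $\Fr_H^+$ is path connected. It has
the following properties.
\begin{itemize}
\item[(a)] If $\beta:(\bD^n,\bS^{n-1})\to(X^H,x)$ has a lift to $\Fr_H^+$
whose boundary values are $\varphi g$, where $(x,\varphi)\in\Fr_H^+$ and
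$g:\bS^{n-1}\to A_H$, then $\theta_q[\beta]=[g]$.
\item[(b)] A map $f:\bS^n\to X^H$ lifts to $\Fr_H^+$ if and only if
$\theta_q[f]=0$.
\item[(c)] $\theta_{c^*q}=\theta_qc_*$ for a $G$-map $c$ into $X$, and
$\theta_qa_*=\coef(\hat a)\theta_q$ on $\pi_n(X^K)$ for $H^a\leq K$.
\end{itemize}
Here (a) is the definition of the connecting homomorphism, (b) is
exactness, and (c) is naturality. For the second half of (c), use the map
of fibrations \eqref{eq:R}, which on fibers sends $\varphi g$ to
$a\varphi g\mu_a\simeq(a\varphi\mu_a)(\mu_a^{-1}g\mu_a)$.

\begin{defin}
The \emph{obstruction cochain} of $p$ is given by
$(\alpha_p)_H(\sigma)=\theta_p[f_\sigma]$, where $\sigma$ is an
$(n+1)$-cell of $B^H$ and $f_\sigma:\bS^n\to B_n^H$ is its attaching map.
\end{defin}

\begin{prop}\label{prop:cocycle}
$\alpha_p$ is a cocycle in $C^{n+1}_{\cH}(B;\coef)$.
\end{prop}

\begin{proof}
It is a cochain by (c), since $f_{a\sigma}=af_\sigma$. As $B_n^H$ is
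simply connected, the Hurewicz theorem identifies $C_{n+1}(B^H)$ with
$\pi_{n+1}(B_{n+1}^H,B_n^H)$. Then $(\alpha_p)_H$ is the boundary map to
$\pi_n(B_n^H)$ followed by $\theta_p$. The cellular boundary of an
$(n+2)$-cell comes from $\pi_{n+1}(B_{n+1}^H)$, so it maps to zero in
$\pi_n(B_n^H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $p$ extends over $B_{n+1}$, then $\alpha_p=0$ by (c), because each
$f_\sigma$ is null-homotopic in $B_{n+1}^H$. If $\alpha_p=0$, then each
$f_\sigma$ lifts to $\Fr_{G_\sigma}(E)$ by (b), and $p$ extends by
Corollary \ref{cor:cells}.

(2) Suppose that $p|B_{n-1}$ extends to $p'$ over $B_{n+1}$. On
\[
(B\times I)_n=B_n\times\{0,1\}\ \cup\ B_{n-1}\times I
\]
let $u$ be the second coordinate. The pullbacks of $p$ to $U_0$ and of
$p'$ to $U_1$ agree over $W$. So Theorem \ref{thm:patch} gives a
$G$-fibration $q$ over $(B\times I)_n$ with ends $p$ and $p'|B_n$. By
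Proposition \ref{prop:cocycle}, $\alpha_q$ is a cocycle on $B\times I$. It
restricts to $\alpha_p$ on $B\times\{0\}$ and, by (1), to zero on
$B\times\{1\}$. Put $d_H(\tau)=(\alpha_q)_H(\tau\times I)$ for the
$n$-cells $\tau$ of $B^H$. Evaluating $\delta\alpha_q=0$ on the cells
$\sigma\times I$ gives $\alpha_p=(-1)^{n+1}\delta d$.

Conversely, suppose that $\alpha_p=\delta d$. Form the $G$-space $X$ from
$B_n$ by wedging an $n$-sphere $S_\tau$ onto the center $x_\tau$ of every
$n$-cell $\tau$. Thus $X$ is obtained by attaching cells
$G\times_{G_\tau}\bD^n$ along constant maps. For one $\tau$ in each orbit,
choose a frame $(x_\tau,\varphi_\tau)\in\Fr^+_{G_\tau}$ and a map
$g_\tau:\bS^{n-1}\to A_{G_\tau}$ representing $-d_{G_\tau}(\tau)$. Apply
Corollary \ref{cor:cells} to the lifts $\varphi_\tau g_\tau$ of the
constant attaching maps. This extends $p$ to a $G$-fibration $q$ over $X$,
and by (a) and (c),
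\[
\theta_q[S_\tau]=-d_H(\tau)\qquad\text{for every $n$-cell $\tau$ of $B^H$.}
\]

Let $c:B_n\to X$ be the pinch map. It is the $G$-map which is the identity
on $B_{n-1}$, stretches the part $|v|\geq\frac12$ of each $n$-cell $\tau$
radially over $\tau$, and wraps the part $|v|\leq\frac12$ once around
$S_\tau$. If $\sigma$ is an $(n+1)$-cell of $B^H$ with
$\partial\sigma=\sum k_\tau\tau$, then
\[
c_*[f_\sigma]=[f_\sigma]+\sum k_\tau[S_\tau]\qquad\text{in }\pi_n(X^H).
\]
Indeed, the two sides have the same image in
$\pi_n(X^H,B_n^H)\cong H_n(X^H,B_n^H)$, so their difference comes from
$\pi_n(B_n^H)$. They also have the same image under the retraction
$X^H\to B_n^H$, whose composite with $c$ is homotopic to the identity. So
the difference is zero. Applying $\theta_q$ and using (c), we get
\[
(\alpha_{c^*q})_H(\sigma)=(\alpha_p)_H(\sigma)-d_H(\partial\sigma)=0 .
\]
By (1), $c^*q$ extends over $B_{n+1}$, and it coincides with $p$ over
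$B_{n-1}$.

(3) As noted above, any extension of $p|B_{n-1}$ over $B_{n+1}$ has fiber
type $\cF$. Hence Lemma \ref{lem:cw} applies to it.
\end{proof}

\begin{remark}\label{rem:choice}
The equivalences $\mu_a$ cannot be chosen arbitrarily. Let
$G=\mathbb{Z}/2$ act antipodally on $B=\bS^3$, with two cells in each
dimension, and take $\cH=\{1\}$, $F_1=\bS^1$ and $n=2$. Let $p$ be the
unit tangent bundle of $B_2=\bS^2$, on which $G$ acts by the differential.
It does not extend over $B$, since it is not fiber homotopy trivial. Its
restriction to $B_1$ does extend, being the product of $B_1$ with a circle
on which $G$ acts by a reflection. The choice $\mu_a=\id$ would give
constant coefficients $\mathbb{Z}$. The coboundary $C^2\to C^3$ would then
be zero, and no cocycle could satisfy both (1) and (2). The rule
\eqref{eq:R} makes $\mu_a$ a reflection for $a\neq1$. Then $a$ acts on
$\mathbb{Z}$ by $-1$, and $\alpha_p=\pm2$ is a nonzero coboundary, as it
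should be.
\end{remark}

\end{document}
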